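\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\LL}{\mathcal{L}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[The Onofri limit of the fractional CKN inequality]{A short proof of the Onofri limit of the fractional Caffarelli-Kohn-Nirenberg inequality in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez, Hyder and S\'aez proved that, as the order $\gamma$ increases to $1/2$, the rescaled extremals of the one-dimensional fractional Caffarelli-Kohn-Nirenberg inequality converge to a solution of a singular Liouville equation, and that the inequality turns into a weighted Onofri inequality. We give a short proof of their theorem, based on the Kelvin transform and on one explicit test function. It uses no regularity theory, no Liouville theorem and no classification of solutions.
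\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $\gamma\in(0,\frac12)$, and consider parameters
\begin{equation*}
0<\alpha<\frac{1-2\gamma}{2},\qquad \alpha<\beta<\alpha+\gamma,\qquad p=\frac{2}{1-2\gamma+2(\beta-\alpha)}.
\end{equation*}
The fractional version of the Caffarelli-Kohn-Nirenberg (CKN) inequality \cite{CKN} on the line is
\begin{equation}\label{CKN}
S\left(\int_\R\frac{|u|^p}{|x|^{\beta p}}\,dx\right)^{\frac2p}\le\int_\R\int_\R\frac{(u(x)-u(y))^2}{|x-y|^{1+2\gamma}|x|^\alpha|y|^\alpha}\,dy\,dx,
\end{equation}
where $S>0$ denotes the best constant. It holds in the completion $D_{\gamma,\alpha}$ of $C_c^\infty(\R)$ for the norm given by the right hand side. A nonzero function that attains equality is called a \emph{minimizer}, and its Euler-Lagrange equation involves the operator
\begin{equation*}
\LL_{\gamma,\alpha}u(x):=\int_\R\frac{u(x)-u(y)}{|x-y|^{1+2\gamma}|x|^\alpha|y|^\alpha}\,dy.
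\end{equation*}
The ground state representation of Frank-Lieb-Seiringer \cite{FLS} turns \eqref{CKN} into a Hardy-Sobolev inequality, for which positive minimizers were obtained by Ghoussoub-Shakerian \cite{GS}. Their asymptotics and symmetry are studied in \cite{DMPS,GRSZ,ADG}, among other works. No formula for them is known.

For the classical CKN inequality in the plane, Dolbeault-Esteban-Tarantello \cite{DET} perturbed the explicit extremals, let $p\to\infty$, and arrived at weighted inequalities of Onofri type. The fractional counterpart on the line is due to Gonz\'alez-Hyder-S\'aez. To state it, we write
\[
(-\Delta)^{\frac12}v(x)=\frac1\pi\,\mathrm{PV}\!\int_\R\frac{v(x)-v(y)}{(x-y)^2}\,dy,\qquad
L^1_{\frac12}(\R)=\Big\{v:\int_\R\frac{|v|}{1+x^2}\,dx<\infty\Big\}.
\]
This is the usual space on which the half-Laplacian acts in the sense of distributions, and it is the one used in \cite[Section 4]{GHS}.

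\begin{theorem}[\cite{GHS}]\label{main}
Take a sequence of parameters such that, as $\ve\downarrow0$,
\begin{equation*}
\gamma_\ve\to\big(\tfrac12\big)^-,\quad \beta_\ve\to0^+,\quad 0<\alpha_\ve<\min\Big\{\beta_\ve,\frac{1-2\gamma_\ve}{2}\Big\},\quad \beta_\ve p_\ve\to b\in[0,1).
\end{equation*}
Let $u_\ve$ be a positive minimizer for \eqref{CKN}, normalized by
\begin{equation}\label{normalization}
\LL_{\gamma_\ve,\alpha_\ve}u_\ve=\frac1{p_\ve}\frac{u_\ve^{p_\ve-1}}{|x|^{\beta_\ve p_\ve}},\qquad \max_{\overline{B_1}}u_\ve=1.
\end{equation}
Then a subsequence of $\eta_\ve:=p_\ve(u_\ve-1)$ converges in $C^0_{loc}(\R)$ to some $\eta_0$. The function $\eta:=\eta_0-\log\pi$ belongs to $L^1_{\frac12}(\R)$ and satisfies
\begin{equation}\label{Liouville}
(-\Delta)^{\frac12}\eta=|x|^{-b}e^\eta\quad\text{in }\R,\qquad \kappa_b:=\int_\R|x|^{-b}e^\eta\,dx=2\pi(1-b).
\end{equation}
Furthermore, with $dm_b:=|x|^{-b}e^\eta\,dx$, every $v\in C_c^\infty(\R)$ satisfies
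\begin{equation}\label{Onofri}
\log\left(\frac1{\kappa_b}\int_\R e^v\,dm_b\right)\le\frac1{2\kappa_b}\int_\R v(-\Delta)^{\frac12}v\,dx+\frac1{\kappa_b}\int_\R v\,dm_b.
\end{equation}
\end{theorem}

For $b=0$, stereographic projection identifies \eqref{Onofri} with the Lebedev-Milin inequality, that is, with Onofri's inequality in the disk \cite{OPS}.

\begin{remark}\label{remark:normalization}
The statement in \cite{GHS} also assumes that $u_\ve$ is even, which is automatic, and that $\ve p_\ve$ has a positive limit, which we do not need. The constant $\frac1\pi$ is called $\varsigma_{1/2}$ there. We read the maximum in \eqref{normalization} as an essential supremum, and we prove that $u_\ve$ is continuous. For small $\ve$, every positive minimizer can be brought to the form \eqref{normalization} by a dilation and a multiplication (see the appendix).
\end{remark}

The only previous proof of Theorem \ref{main} known to us is the original one. It rests on a H\"older estimate, uniform in the parameters, obtained by hole filling and a Campanato iteration. The tails in that estimate are controlled by a blow-up argument and a Liouville theorem. The value of $\kappa_b$ is then read from the classification of solutions to \eqref{Liouville} (see \cite{GJM}), and a capacity argument excludes loss of mass.

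Our proof replaces these steps by two observations. Set $\nu=\frac12-\gamma-\alpha$.
\begin{itemize}
\item The Kelvin transform of a minimizer is a minimizer, so the known monotonicity of minimizers can be applied twice. This bounds the derivative of $\log u_\ve$ from both sides, and gives a uniform Lipschitz estimate for $\eta_\ve$ away from the origin.
\item The operator $\LL_{\gamma,\alpha}$ maps $\Phi=\min\{1,|x|^{-2\nu}\}$ to an explicit positive function, whose integral is asymptotic to $2\pi^2\nu$. Testing the equation with dilates of $\Phi$ gives a mean value formula, which controls $\eta_\ve$ at the origin and bounds the mass from below. Inserting $\Phi$ in \eqref{CKN} bounds the mass from above. The two bounds agree up to $O(1/p)$, and this yields both tightness and the value of $\kappa_b$.
\end{itemize}

Each of these devices has a history. The combination of rearrangement and inversion goes back to Lieb \cite{Lieb}, and the Kelvin transform is applied to fractional Hardy-Sobolev extremals in \cite{GRSZ,MN}. The mean value formula is an analogue of Newton's theorem on radial potentials; for the fractional Laplacian, Silvestre \cite{S07} derived mean value properties in the same way, by truncating the fundamental solution. To pass from averages to pointwise values we evaluate the equation at a contact point, in the spirit of \cite{S06}. The last step, where \eqref{CKN} is tested with a multiplicative perturbation of $u_\ve$, is that of \cite{DET,GHS}. We use no result from \cite{GHS}; the standard facts that we quote are listed in Section \ref{section:equivalent}.

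The paper is organized as follows. Section \ref{section:preliminaries} fixes the notation and contains the computations for $\Phi$. Uniform estimates for the minimizers are proved in Section \ref{section:regularity}, and in Section \ref{section:compactness} we pass to the limit in the equation. Inequality \eqref{Onofri} is derived in Section \ref{section:proof}. The appendix justifies the last claim of Remark \ref{remark:normalization}.

\section{Preliminaries}\label{section:preliminaries}

\subsection{Notation}
We drop the index $\ve$, except in $\eta_\ve$, and write $\LL=\LL_{\gamma,\alpha}$, $D=D_{\gamma,\alpha}$ and $B_r=(-r,r)$. All statements are for $\ve$ small; in particular $p\ge8$. Constants $C$ do not depend on $\ve$. The number $\nu=\frac12-\gamma-\alpha$ is positive and $\frac1p=\nu+\beta$, so that
\begin{equation}\label{parameters}
\nu p=1-\beta p\to1-b>0,\qquad 1-2\gamma=2\nu+2\alpha<\frac2p\le\frac14.
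\end{equation}
Let $G(x,y):=|x-y|^{-1-2\gamma}|x|^{-\alpha}|y|^{-\alpha}$ and
\[
Q(g,h):=\frac12\int_\R\int_\R(g(x)-g(y))(h(x)-h(y))G(x,y)\,dy\,dx,\qquad Q(g):=Q(g,g).
\]
By homogeneity, for $r>0$ and $x\neq0$,
\begin{gather}
Q\big(g(\cdot/r),h(\cdot/r)\big)=r^{2\nu}Q(g,h),\label{scaling-Q}\\
|x|^{1-2\nu}\LL g(x)=\int_\R(g(x)-g(xy))G(1,y)\,dy.\label{scaling-L}
\end{gather}
Since $2\gamma<1$, no principal value is needed when $g$ is Lipschitz near $x$.

\subsection{An equivalent formulation}\label{section:equivalent}
Let $\dot H^\gamma$ be the completion of $C_c^\infty(\R)$ for the norm $[g]^2=\iint(g(x)-g(y))^2|x-y|^{-1-2\gamma}\,dy\,dx$. We rely on three standard facts, each for fixed values of the parameters.

\begin{itemize}
\item[(F1)] \emph{Ground state representation} \cite[Lemma 3.2 and proof of Proposition 4.1]{FLS}. There is $\lambda>0$, smaller than the best constant in the corresponding Hardy inequality, such that
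\[
Q(u)=\frac12[\tilde u]^2-\lambda\int_\R\frac{\tilde u^2}{|x|^{2\gamma}}\,dx,\qquad\tilde u:=|x|^{-\alpha}u.
\]
As $C_c^\infty(\R\setminus\{0\})$ is dense in both spaces, $u\mapsto\tilde u$ is an isomorphism from $D$ onto $\dot H^\gamma$. In particular, $D$ contains the Lipschitz functions with compact support in $\R\setminus\{0\}$, and is stable under multiplication by $C_c^\infty(\R)$.

\item[(F2)] \emph{Rearrangement} \cite{AL}, \cite[Theorem 3.4]{LL}. The symmetric decreasing rearrangement $g^*$ of $0\le g\in\dot H^\gamma$ satisfies $[g^*]\le[g]$ and $\int(g^*)^q|x|^{-s}\,dx\ge\int g^q|x|^{-s}\,dx$ for $q,s>0$. If the last two integrals are finite and equal, then $g=g^*$.

\item[(F3)] \emph{Conformal invariance} \cite{Lieb,FW}. The Kelvin transform $Kg(x):=|x|^{2\gamma-1}g(1/x)$ is an isometry of $\dot H^\gamma$.
\end{itemize}
By (F1), $u$ is a minimizer if and only if $\tilde u$ minimizes in $\dot H^\gamma$ the quotient
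\begin{equation}\label{quotient}
\frac{\frac12[g]^2-\lambda\int_\R g^2|x|^{-2\gamma}\,dx}{\big(\int_\R|g|^p|x|^{-(\beta-\alpha)p}\,dx\big)^{2/p}}.
\end{equation}

\subsection{Two computations}

\begin{lemma}[Powers]\label{lemma:powers}
In $\R\setminus\{0\}$ we have $\LL|x|^{-2\nu}=0$ and, for $0<\theta\le\frac14$,
\[
|x|^{1-2\nu}\LL|x|^\theta=-d_\theta|x|^\theta,\qquad 0\le d_\theta\le C_1\theta,
\]
where $C_1$ is independent of $\ve$ and $\theta$.
\end{lemma}

\begin{proof}
Let $-2\nu\le\theta\le\frac14$. By \eqref{scaling-L}, the identity holds with $d_\theta=\int_\R(|y|^\theta-1)G(1,y)\,dy$. In the part over $B_1$ we substitute $y\mapsto1/y$. As $y^{-2}G(1,1/y)=|y|^{-2\nu}G(1,y)$, we get
\[
d_\theta=\int_{|y|>1}(|y|^\theta-1)(1-|y|^{-\theta-2\nu})G(1,y)\,dy.
\]
This vanishes for $\theta=-2\nu$. For $\theta>0$ it lies between $0$ and $\theta\int_{|y|>1}|y|^{1/4}(\log|y|)^2G(1,y)\,dy$, and the last integral is uniformly bounded because $\frac34<2\gamma<1$.
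\end{proof}

\begin{lemma}[The test function]\label{lemma:Phi}
The function $\Phi(x):=\min\{1,|x|^{-2\nu}\}$ belongs to $D$. There are a number $c=c_\ve>0$ and a probability density $\omega=\omega_\ve$ on $\R$ such that
\begin{equation}\label{Q-Phi}
Q(\Phi,g)=c\int_\R g\,\omega\,dx\quad\text{for all }g\in D.
\end{equation}
Moreover, with $C_2$ independent of $\ve$,
\begin{equation}\label{omega}
\frac c\nu\to2\pi^2,\qquad\int_{|x|>1}\omega\,dx\to\frac12,\qquad\omega(x)\le C_2\,G(1,|x|).
\end{equation}
\end{lemma}

\begin{proof}
Take $\psi\in C_c^\infty(\R\setminus\{0\})$ with $\sum_{j\in\mathbb Z}\psi(2^{-j}x)=1$ for $x\ne0$. For fixed $\ve$, the functions $\psi(2^{-j}\cdot)\Phi$ belong to $D$ and have norm $O(2^{-\nu|j|})$ by \eqref{scaling-Q}. Hence $\Phi\in D$.

We compute $\LL\Phi$ directly for $|x|<1$, and as $\LL(\Phi-|\cdot|^{-2\nu})$ for $|x|>1$:
\begin{equation}\label{L-Phi}
\LL\Phi(x)=\begin{cases}\displaystyle\int_{|y|>1}(1-|y|^{-2\nu})G(x,y)\,dy&\text{if }|x|<1,\\[3mm]
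\displaystyle\int_{|y|<1}(|y|^{-2\nu}-1)G(x,y)\,dy&\text{if }|x|>1.\end{cases}
\end{equation}
Thus $\LL\Phi>0$. The integrals of $\LL\Phi/(2\nu)$ over $B_1$ and over its complement are
\[
\iint_{|x|<1<|y|}\frac{1-|y|^{-2\nu}}{2\nu}\,G\,dy\,dx\qquad\text{and}\qquad\iint_{|x|<1<|y|}\frac{|x|^{-2\nu}-1}{2\nu}\,G\,dy\,dx.
\]
By \eqref{parameters}, both integrands are bounded by $2|y/x|^{1/4}\log|y/x|\,(x-y)^{-2}$, which is integrable on this region. Their limits are exchanged by the substitution $(x,y)\mapsto(1/y,1/x)$, so both integrals converge to
\[
\iint_{|x|<1<|y|}\frac{\log|y|}{(x-y)^2}\,dy\,dx=4\int_1^\infty\frac{\log y}{y^2-1}\,dy=\frac{\pi^2}2.
\]
Setting $c:=\int_\R\LL\Phi\,dx$ and $\omega:=\LL\Phi/c$, we obtain the two limits in \eqref{omega}. Next, $|x-y|\ge|y|(1-|x|)$ in the first line of \eqref{L-Phi}, and $|x-y|\ge|x|-1$ in the second. Therefore
\[
\LL\Phi(x)\le2\nu\,G(1,|x|)\left(\int_{|y|>1}\frac{\log|y|}{|y|^{7/4}}\,dy+\int_{|y|<1}\frac{\log(1/|y|)}{|y|^{1/4}}\,dy\right),
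\]
which completes the proof of \eqref{omega}.

Finally, $|\Phi(x)-\Phi(y)|\le\min\{1,|x-y|\}$ and $2\gamma+\alpha<1$, so for fixed $\ve$ we have $\int_\R|\Phi(x)-\Phi(y)|G(x,y)\,dy=O(|x|^{-\alpha})$. Fubini's theorem then gives \eqref{Q-Phi} for every Lipschitz $g$ with compact support. Applying it to $|g|$ we find $c\int|g|\,\omega\,dx\le Q(\Phi)^{1/2}Q(g)^{1/2}$, and so \eqref{Q-Phi} extends to $D$ by density.
\end{proof}

\section{Regularity of minimizers}\label{section:regularity}

Let $u=u_\ve$ be as in Theorem \ref{main}, and put
\[
f:=\frac{u^{p-1}}{|x|^{\beta p}},\qquad d\mu:=\frac{u^p}{|x|^{\beta p}}\,dx,\qquad M:=\mu(\R).
\]
The weak form of the equation in \eqref{normalization} is
\begin{equation}\label{weak}
p\,Q(u,g)=\int_\R fg\,dx\quad\text{for all }g\in D;\qquad\text{in particular, }\ p\,Q(u)=M.
\end{equation}
With $C_1,C_2$ as in Lemmas \ref{lemma:powers} and \ref{lemma:Phi}, we fix once and for all $\theta\in(0,\frac14]$ such that
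\begin{equation}\label{theta}
\theta<1-b\qquad\text{and}\qquad 2C_1C_2\,\theta\le\tfrac16.
\end{equation}
The purpose of this section is to prove the following two estimates.

\begin{theorem}\label{thm:regularity}
The function $\eta_\ve$ is even and continuous on $\R$, and it satisfies
\begin{gather}
|\eta_\ve(x)-\eta_\ve(y)|\le8\,u(x)\Big(\frac{|x-y|}{|x|}\Big)^{1/4}\quad\text{for }0<|x|\le|y|,\label{away}\\
|\eta_\ve(0)|\le C,\qquad|\eta_\ve(x)-\eta_\ve(0)|\le C|x|^\theta\quad\text{for }x\in\R.\label{origin}
\end{gather}
\end{theorem}

\subsection{Away from the origin}

\begin{lemma}\label{lemma:ratio}
The function $u$ is even and
\begin{equation}\label{ratio}
\Big|\frac yx\Big|^{-2/p}\le\frac{u(y)}{u(x)}\le\Big|\frac yx\Big|^{\alpha}\le\Big|\frac yx\Big|^{2/p}\quad\text{for }0<|x|\le|y|.
\end{equation}
Moreover, \eqref{away} holds, and $\LL\eta_\ve(x)=f(x)$ at every point $x\neq0$.
\end{lemma}

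\begin{proof}
By (F2), every nonnegative minimizer of \eqref{quotient} is even and nonincreasing in $|x|$, since otherwise rearrangement would strictly lower the quotient (compare \cite[Theorem 1.1]{GS}). The Kelvin transform preserves the three terms of \eqref{quotient}: the first by (F3), and the other two by the substitution $x\mapsto1/x$. So both $\tilde u$ and $K\tilde u$ are even and nonincreasing in $|x|$. In other words, $|x|^{-\alpha}u$ is nonincreasing and $|x|^{1-2\gamma-\alpha}u$ is nondecreasing. After a modification on a null set, this gives \eqref{ratio}, in view of \eqref{parameters}. In particular $u$ is locally Lipschitz in $\R\setminus\{0\}$.

Let $q=|y/x|\ge1$. Since $t\mapsto(q^t-1)/t$ is nondecreasing, \eqref{ratio} implies
\[
|\eta_\ve(x)-\eta_\ve(y)|\le u(x)\,p\,(q^{2/p}-1)\le8\,u(x)(q^{1/4}-1)\le8\,u(x)(q-1)^{1/4},
\]
and \eqref{away} follows.

From \eqref{ratio} we also get $|u(x)-u(xy)|\le u(x)\big(\max\{|y|,|y|^{-1}\}^{2/p}-1\big)$ for all $x,y\ne0$, and the last factor is integrable against $G(1,y)\,dy$. Hence the integral \eqref{scaling-L} for $\LL u$ converges absolutely and is continuous in $x\ne0$. By Fubini's theorem, $Q(u,g)=\int g\,\LL u\,dx$ for $g\in C_c^\infty(\R\setminus\{0\})$. Now \eqref{weak} gives $\LL\eta_\ve=p\,\LL u=f$ at every $x\neq0$.
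\end{proof}

\subsection{At the origin}
We first use $\Phi$ as a competitor in \eqref{CKN}. Note that, by \eqref{parameters} and \eqref{omega},
\begin{equation}\label{pc}
pc\to2\pi^2(1-b).
\end{equation}

\begin{lemma}\label{lemma:upper}
We have $M\le pc+C/p$, and $|x|^{1-2\nu}f(x)\le C|x|^\theta$ for all $x\ne0$.
\end{lemma}

\begin{proof}
By \eqref{Q-Phi} we have $Q(\Phi)\le c$, while $\int_\R\Phi^p|x|^{-\beta p}\,dx=\frac4{\nu p}\ge1$. Since $u$ is a minimizer,
\[
M^{1-2/p}=\frac{p\,Q(u)}{M^{2/p}}\le pc.
\]
Thus $M\le(pc)^{p/(p-2)}\le pc+C/p$, by \eqref{pc}.

For the second claim we write
\[
|x|^{1-2\nu}f=|x|^{\nu p-2\nu}u^{p-1}=|x|^{-\nu}(|x|^\nu u)^{p-1}.
\]
For $|x|\le1$ the middle expression is at most $|x|^\theta$, because $u\le1$ and $\nu p-2\nu\to1-b>\theta$. For $|x|=r\ge1$ the last expression is bounded. Indeed, \eqref{ratio} gives $u^p\ge\frac14u(r)^p$ on $B_{2r}\setminus B_r$, whence $\frac14(r^\nu u(r))^p\le\mu(B_{2r}\setminus B_r)\le M\le C$.
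\end{proof}

Next we use the dilates of $\Phi$ as test functions. By \eqref{scaling-Q} we have $Q(\Phi,u(r\,\cdot))=r^{-2\nu}Q(\Phi(\cdot/r),u)$. Evaluating the left hand side with \eqref{Q-Phi} and the right hand side with \eqref{weak}, we obtain the \emph{mean value formula}
\begin{equation}\label{mean-value}
\int_\R u(ry)\,\omega(y)\,dy=\frac1{pc}\int_\R\frac{f(x)}{\max\{r,|x|\}^{2\nu}}\,dx,\qquad r>0.
\end{equation}
The number $\ell:=\frac1c\int_\R|x|^{-2\nu}f\,dx-p$ is finite, by \eqref{mean-value} with $r=1$ and Lemma \ref{lemma:upper}. In terms of $\eta_\ve$, the formula reads
\[
\ell-\int_\R\eta_\ve(ry)\,\omega(y)\,dy=\frac1c\int_{B_r}\Big(1-\Big|\frac xr\Big|^{2\nu}\Big)|x|^{-2\nu}f\,dx.
\]
Therefore, by Lemma \ref{lemma:upper} and \eqref{omega},
\begin{equation}\label{average}
\left|\int_\R(\eta_\ve(ry)-\ell)\,\omega(y)\,dy\right|\le C\,\frac{\nu}c\int_{B_r}|x|^{\theta-1}\log\frac r{|x|}\,dx\le Cr^\theta,\qquad r>0.
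\end{equation}
This is an averaged form of \eqref{origin}, and it remains to make it pointwise.

\begin{proof}[Proof of Theorem \ref{thm:regularity}]
For $\delta>0$ let
\[
w(x):=|x|^\theta+\delta|x|^{-2\nu},\qquad N:=\sup_{x\ne0}\frac{|\eta_\ve(x)-\ell|}{w(x)}.
\]
We claim that $N\le C$, uniformly in $\ve$ and $\delta$. The quotient is even and continuous. It tends to zero at the origin, where $u$ is bounded, and at infinity, where $u\le|x|^\alpha$ and $\alpha<\theta$. So the supremum is attained at some $r>0$. For a suitable sign $\sigma=\pm1$, the even function
\[
\zeta:=Nw-\sigma(\eta_\ve-\ell)
\]
is nonnegative and vanishes at $r$. By \eqref{scaling-L} and Lemmas \ref{lemma:powers}, \ref{lemma:ratio} and \ref{lemma:upper},
\[
\int_\R\zeta(ry)G(1,y)\,dy=-r^{1-2\nu}\LL\zeta(r)=Nd_\theta r^\theta+\sigma r^{1-2\nu}f(r)\le(C_1\theta N+C)r^\theta.
\]
Since $\zeta$ is even and nonnegative, the bound $\omega(y)\le C_2G(1,|y|)$ and \eqref{theta} give
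\[
\int_\R\zeta(ry)\,\omega(y)\,dy\le2C_2\int_\R\zeta(ry)G(1,y)\,dy\le\Big(\frac N6+C\Big)r^\theta.
\]
On the other hand, by \eqref{average} and \eqref{omega},
\[
\int_\R\zeta(ry)\,\omega(y)\,dy\ge Nr^\theta\int_{|y|>1}\omega\,dy-Cr^\theta\ge\Big(\frac N3-C\Big)r^\theta.
\]
The claim follows. Letting $\delta\to0$ we get $|\eta_\ve(x)-\ell|\le C|x|^\theta$, so $\eta_\ve$ is continuous at the origin with $\eta_\ve(0)=\ell$. As $\sup_{B_1}\eta_\ve=0$, this also gives $|\ell|\le C$. Thus \eqref{origin} holds, and the other assertions are contained in Lemma \ref{lemma:ratio}.
\end{proof}

\section{Compactness results}\label{section:compactness}

We now let $\ve\downarrow0$ in the equation.

\begin{theorem}\label{thm:limit}
Along a subsequence, $\eta_\ve\to\eta_0$ in $C^0_{loc}(\R)$, where $\eta=\eta_0-\log\pi$ belongs to $L^1_{\frac12}(\R)$ and satisfies \eqref{Liouville}. In addition,
\begin{equation}\label{L1}
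|x|^{-\beta p}u^p\to\pi|x|^{-b}e^\eta\quad\text{in }L^1(\R).
\end{equation}
\end{theorem}

We first show that no mass escapes to infinity.

\begin{proposition}\label{prop:mass}
We have $M\to2\pi^2(1-b)$ and, for every $R>1$,
\[
\limsup_{\ve\to0}\mu(\R\setminus B_R)\le\frac C{\log R}.
\]
\end{proposition}

\begin{proof}
Take $r=1$ in \eqref{mean-value} and \eqref{average}. Since $|\ell|\le C$ and $c\le C/p$, we get
\[
\int_\R\Phi f\,dx=pc+c\int_\R\eta_\ve\,\omega\,dy\ge pc-\frac Cp.
\]
Let $\chi:=\Phi^{1/4}\le1$. By Young's inequality, $\Phi u^{p-1}=\chi\cdot\chi^3u^{p-1}\le\chi u^p+\frac1p\chi^{3p}$, and $\int_\R\chi^{3p}|x|^{-\beta p}\,dx=\frac6{\nu p}\le C$. Together with Lemma \ref{lemma:upper}, this yields
\[
pc-\frac Cp\le\int_\R\chi\,d\mu\le M\le pc+\frac Cp.
\]
The limit of $M$ now follows from \eqref{pc}. The same inequalities show that
\[
p\,(1-R^{-\nu/2})\,\mu(\R\setminus B_R)\le p\int_\R(1-\chi)\,d\mu\le C,
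\]
and $p\,(1-R^{-\nu/2})\to\frac{1-b}2\log R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
By \eqref{origin}, the functions $\eta_\ve$ are locally uniformly bounded and equicontinuous at the origin. In particular $u\to1$ locally uniformly, and \eqref{away} gives equicontinuity at all other points. By the Arzel\`a-Ascoli theorem, a subsequence converges in $C^0_{loc}(\R)$ to some $\eta_0$. Since $|\eta_0|\le C(1+|x|^\theta)$, we have $\eta\in L^1_{\frac12}(\R)$.

As $u=1+\eta_\ve/p$ and $\beta p\to b<1$, both $f$ and $|x|^{-\beta p}u^p$ converge in $L^1_{loc}(\R)$ to $|x|^{-b}e^{\eta_0}=\pi|x|^{-b}e^\eta$. Proposition \ref{prop:mass} upgrades this to \eqref{L1} and shows that $\pi\kappa_b=2\pi^2(1-b)$.

Finally, let $\vp\in C_c^\infty(B_R)$. By \eqref{weak} and the symmetry of $G$,
\[
\iint_{|x|\le|y|}(\eta_\ve(x)-\eta_\ve(y))(\vp(x)-\vp(y))G(x,y)\,dy\,dx=\int_\R f\vp\,dx.
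\]
The integrand on the left vanishes unless $|x|<R$. By \eqref{away} and \eqref{parameters}, it is bounded by a constant independent of $\ve$ times
\begin{equation}\label{majorant}
H(x,y):=|x|^{-1/2}\min\{|x-y|^{-3/4},|x-y|^{-3/2}\}\in L^1(B_R\times\R).
\end{equation}
Dominated convergence gives
\[
\frac12\int_\R\int_\R\frac{(\eta(x)-\eta(y))(\vp(x)-\vp(y))}{(x-y)^2}\,dy\,dx=\pi\int_\R|x|^{-b}e^\eta\vp\,dx.
\]
The left hand side equals $\pi\int_\R\eta\,(-\Delta)^{\frac12}\vp\,dx$. To see this, symmetrize on $\{|x-y|>\delta\}$ and let $\delta\to0$; the truncated integrals defining $(-\Delta)^{\frac12}\vp(x)$ are $O((1+x^2)^{-1})$ uniformly in $\delta$. This proves \eqref{Liouville}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{section:proof}

After Theorem \ref{thm:limit}, only \eqref{Onofri} is left. Let $v\in C_c^\infty(B_R)$ and $g:=1+v/p$, so that $gu$ and $g^2u$ belong to $D$. We integrate the algebraic identity
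\[
\big((gu)(x)-(gu)(y)\big)^2=\big(u(x)-u(y)\big)\big((g^2u)(x)-(g^2u)(y)\big)+u(x)u(y)\big(g(x)-g(y)\big)^2
\]
against $\frac p2G$ and use \eqref{weak}. The result is
\[
p\,Q(gu)=\int_\R g^2\,d\mu+\frac{I}{2p},\qquad I:=\int_\R\int_\R(v(x)-v(y))^2u(x)u(y)G(x,y)\,dy\,dx.
\]
Because $u$ is a minimizer and $p\,Q(u)=M$,
\[
\left(\frac1M\int_\R|g|^p\,d\mu\right)^{\frac2p}\le\frac{Q(gu)}{Q(u)}=1+\frac2{pM}\left(\int_\R\Big(v+\frac{v^2}{2p}\Big)\,d\mu+\frac I4\right).
\]
We take logarithms and use $\log(1+t)\le t$ to obtain
\begin{equation}\label{before-limit}
\log\left(\frac1M\int_\R\Big|1+\frac vp\Big|^p\,d\mu\right)\le\frac1M\int_\R\Big(v+\frac{v^2}{2p}\Big)\,d\mu+\frac I{4M}.
\end{equation}
For $|x|\le|y|$, \eqref{ratio} gives $u(x)u(y)G(x,y)\le u(x)^2|x|^{-2\alpha}|x-y|^{-1-2\gamma}$. On this region, the symmetric integrand of $I$ thus vanishes for $|x|\ge R$ and is bounded by a fixed multiple of \eqref{majorant}. Since $u\to1$ pointwise,
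\[
I\to\int_\R\int_\R\frac{(v(x)-v(y))^2}{(x-y)^2}\,dy\,dx=2\pi\int_\R v(-\Delta)^{\frac12}v\,dx.
\]
Moreover, $|1+v/p|^p\to e^v$ uniformly on $\R$. By \eqref{L1}, $\mu\to\pi m_b$ in total variation and $M\to\pi\kappa_b$. Hence \eqref{Onofri} is the limit of \eqref{before-limit}. \qed

\appendix

\section{Normalizing a minimizer}

Fix the parameters, with $p\ge8$; in this appendix constants may depend on $u$ and on the parameters. Let $u$ be a positive minimizer, multiplied by a constant so that \eqref{weak} holds. Every function $R^\nu u(R\,\cdot)$, $R>0$, is a minimizer and solves the same equation, and its supremum on $B_1$ is $R^\nu\sup_{B_R}u$. If $u$ is bounded near the origin, this quantity increases continuously from $0$ to $\infty$, so one value of $R$ gives \eqref{normalization}.

Boundedness is known \cite{DMPS,GRSZ}. It also follows from \eqref{ratio} and \eqref{mean-value}, whose proofs did not use the condition on the maximum. Let $U(r)$ be the common value of the two sides of \eqref{mean-value}. The left side and \eqref{ratio} give $u(x)\le CU(|x|)$. The right side shows that $U$ is nonincreasing and that $r^{2\nu}U$ is nondecreasing. Hence
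\[
|x|^{2\nu}u(x)\le C\max\{r,|x|\}^{2\nu}\,U(r)\quad\text{for all }x\neq0,\ r>0.
\]
Put $V:=|x|^\nu u$, so that $f=|x|^{2\nu-1}uV^{p-2}$. Splitting the right side of \eqref{mean-value} at $|x|=\rho$, we find
\[
U(r)\le U(\rho)+C\,U(r)\int_{B_\rho}V^{p-2}\,\frac{dx}{|x|}.
\]
Now $V^{p-2}\le V^2+V^p$ is integrable with respect to $dx/|x|$, by Hardy's inequality for $\tilde u$ and because $M<\infty$. For $\rho$ small we conclude that $U(r)\le2U(\rho)$ for all $r>0$, and so $u$ is bounded.

\end{document}
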